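\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{obs}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\li}{\varprojlim}
\newcommand{\GA}{\mathcal{G}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ind}{Ind}

\title{Almost stability and virtual splittings of pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated pro-$p$ group with an open subgroup $H$ that splits over a subgroup $K$. Aguiar and Zalesskii showed that $G$ also splits, provided that $H$ is normal and the vertex groups are indecomposable or permuted by $G$. We prove that it suffices for the $G$-conjugates of $K$ to meet $H$ in elliptic subgroups, and that $G$ then splits over a subgroup commensurable with a subgroup of $K$. If $K$ is virtually procyclic, no hypothesis is needed: $G$ either splits over a virtually procyclic subgroup or is virtually Demushkin. These results follow from pro-$p$ versions of the almost stability theorem, of Kropholler's conjecture and of the algebraic annulus theorem, which we prove.
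\end{abstract}

\section{Introduction}

By Stallings' theorem on ends \cite{St}, the existence of a splitting of a finitely generated group over a finite subgroup can be read from a first cohomology group. It is therefore inherited from subgroups of finite index. Dicks and Dunwoody \cite{DD} gave this principle a precise form in their almost stability theorem. For splittings over infinite subgroups its place is taken by Kropholler's conjecture (see \cite{KR,Pe}) and by the algebraic annulus and torus theorems of Scott--Swarup \cite{SS} and Dunwoody--Swenson \cite{DS}.

For pro-$p$ groups, Herfort and Zalesskii \cite{HZ} described the finitely generated virtually free groups, and Weigel and Zalesskii \cite{WZ} showed that a finitely generated virtual free product splits over a finite group. Infinite edge groups were treated by Aguiar and Zalesskii, whose splitting theorems rest on the following result.

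\begin{theorem}[{\cite[Theorem 6]{AZ}}]\label{AZ}
Let $H$ be an open normal subgroup of a finitely generated pro-$p$ group $G$. Suppose that $H$ acts on a pro-$p$ tree without a global fixed point and that conjugation by $G$ permutes the vertex stabilizers. Then $G$ splits.
\end{theorem}

Here a pro-$p$ group {\it splits over} $C$ if it is a proper amalgamated free pro-$p$ product $G_1\amalg_C G_2$ with $G_1\neq C\neq G_2$, or a proper pro-$p$ HNN-extension with associated subgroup $C$. A group acting on a tree is {\it elliptic} if it fixes a vertex.

The aim of this paper is to remove the hypotheses of Theorem \ref{AZ} as far as we can. Our first result drops normality, puts a condition on the edge stabilizers only, and identifies the elliptic subgroups of the resulting action of $G$.

\begin{theorem}\label{virtual}
Let $G$ be a finitely generated pro-$p$ group and $H$ an open subgroup acting on a pro-$p$ tree $T$. Suppose that $H\cap gH_eg^{-1}$ is elliptic in $T$ for all $e\in E(T)$ and $g\in G$. Then $G$ acts on a pro-$p$ tree $S$ such that
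\begin{enumerate}[(a)]
\item a subgroup $L\le G$ is elliptic in $S$ if and only if $H\cap gLg^{-1}$ is elliptic in $T$ for all $g\in G$;
\item every edge stabilizer of $S$ has an open subgroup contained in a $G$-conjugate of an edge stabilizer of $T$.
\end{enumerate}
In particular, if $H$ is not elliptic in $T$, then $G$ splits over a subgroup as in (b).
\end{theorem}

In the situation of Theorem \ref{AZ} each $gH_eg^{-1}$ lies in a vertex stabilizer. So Theorem \ref{virtual} applies, and $H$ has the same elliptic subgroups in $S$ as in $T$. The decomposition of $G$ as a profinite graph of pro-$p$ groups given in \cite{AZ} is obtained by applying \cite[Theorem 3.1]{WiZ} to $S$.

Recall that a pro-$p$ group is {\it Fab} if all its open subgroups have finite abelianization. In \cite[Theorems 2 and 4]{AZ} the factors of an amalgam, or the base group of an HNN-extension, are assumed indecomposable over conjugates of subgroups of the edge group. In the next corollary they are arbitrary.

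\begin{corollary}\label{amalgam}
Let $G$ be a finitely generated pro-$p$ group with an open subgroup $H$ that splits over $K$. Suppose that for each $g\in G$ the group $H\cap gKg^{-1}$ is conjugate in $H$ into a factor (respectively, into the base group). Then $G$ splits over a subgroup commensurable with a subgroup of $K$. The hypothesis holds whenever $K$ is Fab or is commensurated by $G$.
\end{corollary}

Some hypothesis is necessary: as observed in \cite{AZ}, a pro-$p$ triangle group does not split, although it has an open subgroup that splits over $\Z_p$. For virtually procyclic edge groups (finite groups included) we show that every such example is virtually Demushkin. This is the pro-$p$ algebraic annulus theorem.

\begin{theorem}\label{annulus}
Let $G$ be a finitely generated pro-$p$ group that is not virtually Demushkin. The following are equivalent:
\begin{enumerate}[(i)]
\item $G$ splits over a virtually procyclic subgroup;
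\item some open subgroup of $G$ splits over a virtually procyclic subgroup;
\item $H^1(G,\Fp[[G/K]])\neq 0$ for some subgroup $K$ that is trivial or isomorphic to $\Z_p$.
\end{enumerate}
\end{theorem}

Thus, apart from virtually Demushkin groups, splitting over a virtually procyclic subgroup is a commensurability invariant of finitely generated pro-$p$ groups.

Theorems \ref{virtual} and \ref{annulus} both depend on the following result, which turns a cohomology class into a tree. It is a pro-$p$ counterpart of the almost stability theorem in which infinite stabilizers are allowed.

\begin{theorem}[Almost Stability Theorem]\label{stability}
Let $G$ be a finitely generated pro-$p$ group, $(E,*)$ a pointed profinite $G$-space and $\delta:G\to \Fp[[E,*]]$ a continuous derivation that is inner on the stabilizer $G_e$ of every $e\neq *$. Then $G$ acts on a pro-$p$ tree $S$ such that
\begin{enumerate}[(a)]
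\item a subgroup $L\le G$ is elliptic in $S$ if and only if $\delta$ is inner on $L$;
\item every edge stabilizer of $S$ leaves invariant a finite non-empty subset of $E\setminus\{*\}$.
\end{enumerate}
\end{theorem}

Taking $E$ with one non-trivial orbit gives the pro-$p$ version of Kropholler's conjecture. No finiteness condition is imposed on $K$.

\begin{corollary}\label{kropholler}
Let $G$ be a finitely generated pro-$p$ group and $K$ a closed subgroup. If the restriction map
\[H^1(G,\Fp[[G/K]])\longrightarrow H^1(K,\Fp[[G/K]])\]
is not injective, then $G$ splits over a subgroup commensurable with a subgroup of $K$.
\end{corollary}

The case $K=1$ is the pro-$p$ theorem on ends, and we do not claim it as new: it follows from Theorems 1 and 2 of Wingberg's preprint \cite{Wi} together with \cite{HZ,WZ}. Wingberg works with Krull--Schmidt decompositions of the augmentation ideal, and our proof is independent of his. Zalesskii has recently developed refinements and JSJ decompositions of pro-$p$ trees \cite{Z}. That theory compares trees on which $G$ already acts, whereas our problem is to produce one.

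From \cite{WZ,CZ,AZ} we take the strategy of approximating $G$ by virtually free quotients and applying \cite{HZ}. In those papers the quotients come from a given tree. Here they come from a filtration of the permutation module on an affine space, and the tree is then built as a twisted Cayley graph. The use of $H^2(G,\Fp[[G]])$ to recognize Demushkin groups is modelled on the work of Farrell \cite{Fa} and Bowditch \cite{Bo} on abstract groups.

\medskip
Section 2 fixes the terminology. Section 3 contains the proof of Theorem \ref{stability}, and in Section 4 we deduce Theorem \ref{virtual} and Corollaries \ref{amalgam} and \ref{kropholler}. Theorem \ref{annulus} is proved in Section 5. The last section discusses the limits of the results.

\section{Pro-$p$ trees and affine spaces}

Subgroups are closed, maps are continuous and $G$-modules are profinite $\Fp[[G]]$-modules. Cohomology is that of continuous cochains. We refer to \cite{RZ,NSW} for homological algebra and to \cite{RZ00} for pro-$p$ trees. We often use the following consequence of compactness.
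\begin{enumerate}
\item[(C)] If $G$ has a fixed point in every term of an inverse system of profinite $G$-spaces, then it has one in the inverse limit.
\end{enumerate}

\subsection{Permutation modules}

Let $X$ be a profinite $G$-space. We regard $\mu\in\Fp[[X]]$ as a measure and write $\mu(C)\in\Fp$ for the mass of a clopen set $C$. Put
\[J(X)=\{\mu\mid \mu(X)=0\},\qquad P(X)=\{\mu\mid \mu(X)=1\}.\]
If $G$ acts freely on $X$, then $\Fp[[X]]$ is a free module. Every projective $G$-module is a direct product of copies of $\Fp[[G]]$.

For a pointed profinite $G$-space $(E,*)$ put $E^\#=E\setminus\{*\}$ and $\Fp[[E,*]]=\Fp[[E]]/\Fp\,*$. Then
\begin{equation}\label{pointed}
\Fp[[E,*]]=\li_Z \Fp[[Z]],
\end{equation}
where $Z$ runs over the $G$-invariant clopen subsets of $E$ contained in $E^\#$.

\subsection{Pro-$p$ trees}

\begin{df}
Let $T$ be a profinite graph with vertex set $V(T)$, edge set $E(T)$ and incidence maps $d_0,d_1$, and let $(E^*(T),*)=T/V(T)$. Then $T$ is a {\it pro-$p$ tree} if $e\mapsto d_1(e)-d_0(e)$ induces an isomorphism $\Fp[[E^*(T),*]]\to J(V(T))$.
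\end{df}

Morphisms of graphs may send edges to vertices. By the definition, an inverse limit of pro-$p$ trees is a pro-$p$ tree. The Cayley graph of a free pro-$p$ group with respect to a finite basis is a pro-$p$ tree.

\begin{prop}\label{elliptic}
Let a pro-$p$ group $G$ act on a pro-$p$ tree $T$. If $G$ is finite, or has an elliptic open subgroup, or is Fab, then $G$ is elliptic.
\end{prop}

\begin{proof}
The finite case is \cite[Theorem 3.9]{RZ00}. The second case follows, since the fixed points of an elliptic open normal subgroup form a subtree \cite[Theorem 3.7]{RZ00}. If $G$ is Fab, then every open normal subgroup $U$ is generated by its vertex stabilizers \cite[Corollary 3.6]{RZ00}. Hence $U\backslash T$ is a pro-$p$ tree \cite[Proposition 3.5]{RZ00}, $G/U$ fixes a vertex of it, and (C) applies.
\end{proof}

We shall use two structure theorems.

\begin{theo}[{\cite[Theorem 1.1]{HZ}}]\label{HZ}
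A finitely generated pro-$p$ group with an open free pro-$p$ subgroup is the fundamental pro-$p$ group of a finite graph of finite $p$-groups.
\end{theo}

\begin{theo}[{\cite[Theorem 4.2]{CZ}}]\label{CZ}
A finitely generated pro-$p$ group acting on a pro-$p$ tree without a global fixed point splits over the stabilizer of some edge.
\end{theo}

\subsection{Affine spaces}

\begin{df}
An {\it affine $G$-space} over a $G$-module $M$ is a profinite $G$-space $A$ with a continuous free transitive action $(a,m)\mapsto a+m$ of $M$ such that $g(a+m)=ga+gm$. A subgroup of $G$ is {\it elliptic in $A$} if it fixes a point of $A$.
\end{df}

A point $a\in A$ gives a derivation $\delta(g)=ga-a$, whose class in $H^1(G,M)$ does not depend on $a$. A subgroup is elliptic if and only if $\delta$ is inner on it. Conversely, the {\it affine space of} a derivation $\delta$ is $M$ with the action $g*m=\delta(g)+gm$. If $M'\le M$ is a submodule, then $A/M'$ is an affine $G$-space over $M/M'$.

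For example, $P(X)$ is an affine $G$-space over $J(X)$.

\begin{lem}\label{mass}
Let $X$ be a non-empty profinite $G$-space. A subgroup $L$ of the pro-$p$ group $G$ is elliptic in $P(X)$ if and only if it fixes a point of $X$.
\end{lem}

\begin{proof}
We have $X\subseteq P(X)$. If $L$ has no fixed point in $X$, then by (C) it has none in some finite quotient of $X$. There all $L$-orbits have size divisible by $p$, so every $L$-invariant measure has total mass $0$.
\end{proof}

\begin{lem}\label{finite}
Let $L$ be a finite $p$-group and $A$ an affine $L$-space over $\Fp[[E,*]]$. If $L_e$ is elliptic in $A$ for every $e\in E^\#$, then so is $L$.
\end{lem}

\begin{proof}
By \eqref{pointed} and (C) we may replace $\Fp[[E,*]]$ by $\Fp[[Z]]$, with $Z\subseteq E^\#$ compact. Since $L$ has finitely many subgroups, (C) shows that in every sufficiently fine finite quotient $Z'$ of $Z$ each stabilizer $L_z$ fixes a point of $Z$, and so is elliptic in $A$. By Shapiro's lemma a class in $H^1(L,\Fp[Z'])$ that vanishes on all $L_z$ is zero. Hence $L$ is elliptic in the quotient of $A$ over $\Fp[Z']$, and (C) finishes the proof.
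\end{proof}

\section{The proof of the Almost Stability Theorem}

\subsection{Free actions on affine spaces}

Let $(E,*)$ be a pointed profinite $G$-space and $k\ge1$. The points of $E^k/\mathrm{Sym}(k)$ are the multisets of size $k$ in $E$. Those that contain $*$, or contain some point at least $p$ times, form a closed subset. Collapsing it to a base point gives a pointed profinite $G$-space $E^{(k)}$. If $E=\li E_\alpha$ with $E_\alpha$ finite pointed quotients, then $E^{(k)}=\li E_\alpha^{(k)}$.

\begin{lem}\label{filtration}
Let $A$ be an affine $G$-space over $\Fp[[E,*]]$. There are submodules $J(A)=J^1(A)\ge J^2(A)\ge\cdots$ such that
\[J(A)=\li_k J(A)/J^k(A)\quad\text{and}\quad J^k(A)/J^{k+1}(A)\cong\Fp[[E^{(k)},*]].\]
Let $Q\le G$, let $E'\ni *$ be a closed $Q$-invariant subset of $E$, and let $A'\subseteq A$ be a $Q$-invariant coset of $\Fp[[E',*]]$. Then $J^k(A')\le J^k(A)$, and the map induced on the $k$-th quotients is given by the inclusion $E'^{(k)}\subseteq E^{(k)}$.
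\end{lem}

\begin{proof}
Suppose first that $E$ is finite. Then $M=\Fp[E,*]$ is an elementary abelian group with basis $E^\#$, and its group algebra is
\[\Fp[M]=\Fp[y_e\mid e\in E^\#]/(y_e^p),\qquad y_e=[e]-[0].\]
The augmentation ideal $I$ is nilpotent. The quotient $I^k/I^{k+1}$ has as a basis the monomials of degree $k$ with all exponents less than $p$, so it is the $G$-module $\Fp[E^{(k)},*]$.

The $\Fp[M]$-module $\Fp[A]$ is free of rank one on any point $a\in A$. Put $J^k(A)=I^k\Fp[A]$. Multiplication by $[a]$ gives an isomorphism $I^k/I^{k+1}\to J^k(A)/J^{k+1}(A)$. It does not depend on $a$, because $[a+m]-[a]\in I\Fp[A]$, and so it is $G$-equivariant.

A map $f$ of finite pointed sets sends $y_e$ to $y_{f(e)}$, where $y_*=0$. Hence the construction is natural for affine maps whose linear part is induced by a map of pointed sets. In general, write $E=\li E_\alpha$ with $E_\alpha$ finite pointed quotient $G$-sets, let $A_\alpha$ be the quotient of $A$ over $\Fp[E_\alpha,*]$, and put $J^k(A)=\li J^k(A_\alpha)$. All assertions follow from naturality and the exactness of $\li$.
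\end{proof}

\begin{prop}\label{free}
Let $G$ be a pro-$p$ group and $A$ an affine $G$-space over $\Fp[[E,*]]$. If $G$ acts freely on $E^\#$ and on $A$, then $G$ is a (possibly trivial) free pro-$p$ group.
\end{prop}

\begin{proof}
Finite subgroups are elliptic in $A$ by Lemma \ref{finite}, so $G$ is torsion-free. The stabilizer of a point of $(E^{(k)})^\#$ acts freely on its support, which is finite and non-empty. So it is finite, and hence trivial.

Homology commutes with inverse limits. Thus \eqref{pointed} gives $H_1(G,\Fp[[E^{(k)},*]])=0$, and Lemma \ref{filtration} gives $H_1(G,J(A))=0$. In the exact sequence
\[H_2(G,\Fp[[A]])\longrightarrow H_2(G,\Fp)\longrightarrow H_1(G,J(A))\]
the first term also vanishes, since $\Fp[[A]]$ is free. Therefore $H_2(G,\Fp)=0$ and $G$ is free pro-$p$.
\end{proof}

\subsection{Virtually free quotients}

If $A$ is an affine $G$-space over $\Fp[[E,*]]$ and $N$ is normal in $G$, we write $A_N$ for the quotient of $A$ over $\Fp[[N\backslash E,*]]$.

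\begin{prop}\label{quotient}
Let $G$ be a pro-$p$ group and $A$ an affine $G$-space over $\Fp[[E,*]]$ in which all $G_e$, $e\in E^\#$, are elliptic. Every open normal subgroup $U$ of $G$ contains a normal subgroup $N$ of $G$ such that
\begin{enumerate}[(a)]
\item $N$ acts trivially on $A_N$;
\item every subgroup that is elliptic in $A$ has finite image in $G/N$;
\item every finite subgroup of $G/N$ is elliptic in $A_N$;
\item $U/N$ is free pro-$p$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal N$ be the set of normal subgroups $N'\le U$ of $G$ that act trivially on $A_{N'}$, and let $N$ be generated by all of them. As $A_N$ is a quotient of each $A_{N'}$, we have $N\in\mathcal N$. This is (a).

Suppose $u\in U$ fixes a point of $A_N$, and let $N'$ be the normal closure of $N\cup\{u\}$ in $G$. Then $u$ fixes a point of $A_{N'}$ and acts trivially on $\Fp[[N'\backslash E,*]]$, so it acts trivially on $A_{N'}$. So does $N$, and the kernel of the action is normal in $G$. Hence $N'\in\mathcal N$ and $u\in N$. Thus $U/N$ acts freely on $A_N$, which implies (b).

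For $e\in E^\#$ the stabilizer of $Ne$ in $G/N$ is $G_eN/N$, and it is elliptic in $A_N$. So (c) follows from Lemma \ref{finite}. It also follows that $U/N$ acts freely on $(N\backslash E)^\#$, and Proposition \ref{free} gives (d).
\end{proof}

\subsection{Twisted Cayley graphs}

Let $(E,*)$ be a finite pointed $G$-set and $M=\Fp[E,*]$. Call $x\in M$ a {\it block} if it is the sum of the points of an orbit in $E^\#$ of some subgroup of $G$. The blocks form a finite $G$-set $X(E)$. Let $F(E)$ be the free pro-$p$ group on symbols $\hat x$, $x\in X(E)$, and put $\hat 0=1$. The group $G$ acts on $F(E)$ by permuting the basis, and $\hat x\mapsto x$ defines an equivariant homomorphism $\pi:F(E)\to M$. For any $L\le G$ the space $M^L$ is spanned by the sums of the $L$-orbits, which are blocks fixed by $L$. Hence
\begin{equation}\label{onto}
\pi\bigl(F(E)^L\bigr)=M^L .
\end{equation}

Let $S(E)=F(E)\times(X(E)\cup\{0\})$ be the Cayley graph of $F(E)$, with $d_0(f,x)=(f,0)$ and $d_1(f,x)=(f\hat x,0)$. It is a pro-$p$ tree. A {\it cocycle} is a map $\varphi:G\to F(E)$ with $\varphi(gh)=\varphi(g)\,{}^g\varphi(h)$. Each cocycle defines an action of $G$ on $S(E)$ by
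\begin{equation}\label{twist}
g*(f,x)=(\varphi(g)\,{}^g\!f,\ gx).
\end{equation}

\begin{prop}\label{lift}
Let $G$ be a finitely generated virtually free pro-$p$ group, $(E,*)$ a finite pointed $G$-set and $\delta:G\to M=\Fp[E,*]$ a derivation that is inner on all finite subgroups. Then $\delta=\pi\varphi$ for some cocycle $\varphi:G\to F(E)$.
\end{prop}

\begin{proof}
We must lift the homomorphism $\sigma:G\to M\rtimes G$, $g\mapsto\delta(g)g$, to the pro-$p$ group $F(E)\rtimes G$. Both semidirect products are written multiplicatively.

By Theorem \ref{HZ}, $G=\Pi_1(\GA,\Gamma)$ for a finite graph of finite $p$-groups. Fix a maximal subtree $\Gamma_0$ of $\Gamma$. Then $G$ is generated by the vertex groups $\GA(v)$ and by elements $t_e$, $e\in E(\Gamma)$, subject to the relations $\partial_0(y)=t_e\partial_1(y)t_e^{-1}$ for $y\in\GA(e)$, and $t_e=1$ for $e\in E(\Gamma_0)$.

For each vertex $v$ choose $m_v\in M$ such that $\sigma(g)=m_vgm_v^{-1}$ for all $g\in\GA(v)$. For an edge $e$ from $v$ to $w$ put
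\[c_e=m_v^{-1}\sigma(t_e)\,m_w\,t_e^{-1}\in M.\]
For $y\in\GA(e)$ we have
\[c_e\,\partial_0(y)\,c_e^{-1}=m_v^{-1}\sigma\bigl(t_e\partial_1(y)t_e^{-1}\bigr)m_v=\partial_0(y).\]
By \eqref{onto}, $c_e$ has a lift $b_e\in F(E)$ that commutes with $\partial_0(\GA(e))$. For $e\in E(\Gamma_0)$ we have $m_w=m_vc_e$. Proceeding along $\Gamma_0$ from one vertex, we can therefore choose lifts $f_v\in F(E)$ of the $m_v$ with $f_w=f_vb_e$ for all these edges. Define
\[\tau(g)=f_vgf_v^{-1}\quad(g\in\GA(v)),\qquad \tau(t_e)=f_v\,b_e\,t_e\,f_w^{-1}.\]
Then $\tau(t_e)=1$ for $e\in E(\Gamma_0)$, and
\[\tau(t_e)\tau(\partial_1(y))\tau(t_e)^{-1}=f_vb_e\,\partial_0(y)\,b_e^{-1}f_v^{-1}=\tau(\partial_0(y)).\]
So $\tau$ extends to a homomorphism $G\to F(E)\rtimes G$. It lifts $\sigma$, since it does so on the generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Let $A$ be the affine space of $\delta$. Write $E=\li E_\alpha$ with $E_\alpha$ finite pointed quotient $G$-sets, and let $\delta_\alpha:G\to\Fp[E_\alpha,*]$ be induced by $\delta$. Let $\Omega_\alpha$ be the set of cocycles $\varphi:G\to F(E_\alpha)$ such that $\pi\varphi=\delta_\alpha$ and every subgroup that is elliptic in $A$ is elliptic in $S(E_\alpha)$ for the action \eqref{twist}.

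\smallskip
{\it The set $\Omega_\alpha$ is not empty.} Take an open normal subgroup $U$ acting trivially on $E_\alpha$, and let $N$ be given by Proposition \ref{quotient}. The affine space of $\delta_\alpha$ is a quotient of $A_N$. By (a) and (c) of that proposition, $\delta_\alpha$ factors through $G/N$ and is inner on the finite subgroups of $G/N$. By (d) and Proposition \ref{lift} it lifts to a cocycle on $G/N$. The inflation of this cocycle to $G$ belongs to $\Omega_\alpha$, by (b) and Proposition \ref{elliptic}.

\smallskip
{\it The set $\Omega_\alpha$ is compact.} Let $g_1,\dots,g_n$ generate $G$. Cocycles correspond to the tuples $(f_i)\in F(E_\alpha)^n$ such that the elements $f_ig_i$ of $F(E_\alpha)\rtimes G$ satisfy the relations of $G$. These tuples form a closed set, on which each value $\varphi(g)$ is a continuous function. So $\pi\varphi=\delta_\alpha$ is a closed condition. For a subgroup $L$, the pairs $(\varphi,f)$ such that $L$ fixes the vertex $(f,0)$ form a compact set. Hence ellipticity of $L$ is a closed condition as well.

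\smallskip
{\it The tree.} Let $\beta\ge\alpha$ and let $O\subseteq E_\beta^\#$ be an orbit of a subgroup of $G$. Its image in $E_\alpha$ is an orbit of the same subgroup, and all fibres of $O$ over the image have the same $p$-power size. So the sum of $O$ maps to a block if $O$ maps injectively into $E_\alpha^\#$, and to $0$ otherwise. This gives equivariant maps
\[X(E_\beta)\cup\{0\}\to X(E_\alpha)\cup\{0\},\qquad F(E_\beta)\to F(E_\alpha)\]
compatible with $\pi$. They induce morphisms $S(E_\beta)\to S(E_\alpha)$ and continuous maps $\Omega_\beta\to\Omega_\alpha$. Choose $(\varphi_\alpha)$ in the non-empty set $\li\Omega_\alpha$. It defines an action of $G$ on the pro-$p$ tree $S=\li S(E_\alpha)$.

A subgroup that is elliptic in $A$ is elliptic in each $S(E_\alpha)$, and so in $S$ by (C). Conversely, the maps $\pi$ define a $G$-map $V(S)\to A$. This proves (a).

Let $(f_\alpha,x_\alpha)_\alpha$ be an edge of $S$. Then $x_\alpha\ne0$ for all large $\alpha$, and the transition maps restrict to bijections between the supports of these $x_\alpha$. The inverse limit of the supports is therefore a finite non-empty subset of $E^\#$. By \eqref{twist} it is invariant under the stabilizer of the edge. This proves (b).
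\end{proof}

\section{Extending splittings from open subgroups}

\begin{proof}[Proof of Theorem \ref{virtual}]
Let $A$ be the set of maps $f:G\to P(V(T))$ such that $f(hg)=hf(g)$ for all $h\in H$, $g\in G$, with the action $(g'f)(g)=f(gg')$. It is an affine $G$-space over the module coinduced from the $H$-module $J(V(T))\cong\Fp[[E^*(T),*]]$. As $H$ is open, coinduction and induction agree. So this module is $\Fp[[E,*]]$, where $E$ is the wedge of the spaces $gE^*(T)$, $gH\in G/H$. The stabilizers of the points of $E^\#$ are the $G$-conjugates of the groups $H_e$, $e\in E(T)$.

Let $L\le G$. An $L$-fixed point $f\in A$ is determined by its values at representatives $g$ of $H\backslash G/L$, and $f(g)$ may be any point of $P(V(T))$ fixed by $H\cap gLg^{-1}$. By Lemma \ref{mass}, $L$ is elliptic in $A$ if and only if all the groups $H\cap gLg^{-1}$ are elliptic in $T$.

The hypothesis thus says that the stabilizers of the points of $E^\#$ are elliptic in $A$. Theorem \ref{stability} gives a tree $S$ satisfying (a). A group that preserves a finite non-empty subset of $E^\#$ has an open subgroup fixing a point of it, whence (b). If $H$ is not elliptic in $T$, then $G$ is not elliptic in $S$ by (a), and Theorem \ref{CZ} applies.
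\end{proof}

\begin{proof}[Proof of Corollary \ref{amalgam}]
Apply Theorem \ref{virtual} to the standard pro-$p$ tree of the splitting of $H$, and conjugate the resulting splitting of $G$. If $K$ is Fab, then so is $H\cap gKg^{-1}$. If $G$ commensurates $K$, then $H\cap gKg^{-1}$ has the elliptic open subgroup $K\cap gKg^{-1}$. In both cases the hypothesis holds by Proposition \ref{elliptic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kropholler}]
Let $\delta$ represent a non-zero class in the kernel, and let $E=G/K\sqcup\{*\}$. The group $K$ is elliptic in the affine space of $\delta$, and hence so are its conjugates. Theorem \ref{stability} gives a tree in which $G$ is not elliptic and each edge stabilizer has an open subgroup conjugate into $K$. Now apply Theorem \ref{CZ}.
\end{proof}

\section{Splittings over virtually procyclic subgroups}

We write $H^n(U)=H^n(U,\Fp)$ and $\Lambda=\Fp[[G]]$. A {\it Demushkin group} is an infinite finitely generated pro-$p$ group $U$ such that $\dim H^2(U)=1$ and the cup product on $H^1(U)$ is non-degenerate.

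In Subsections 5.1 and 5.2 we assume that $G$ is an infinite finitely generated pro-$p$ group with $H^1(G,\Lambda)=0$. By Shapiro's lemma,
\begin{equation}\label{oneend}
H^0(U,\Fp[[U]])=H^1(U,\Fp[[U]])=0\quad\text{for every open }U\le G.
\end{equation}

\subsection{Stabilizers of two-dimensional classes}

Let $D=H^2(G,\Lambda)$, with $g\in G$ acting through the map $\mu\mapsto\mu g^{-1}$ of $\Lambda$. For $\omega\in D$ and an open subgroup $U$, let $\omega_U\in H^2(U)$ be obtained by restricting $\omega$ to $U$ and applying $\mu\mapsto\mu(U)$. Under Shapiro's isomorphism, $\omega_U$ is the image of $\omega$ in $H^2(G,\Fp[G/U])$.

The groups $H^1(G,\Fp[G/N])$, for $N$ open and normal, are finite. Hence $D=\li H^2(G,\Fp[G/N])$ by \cite[Corollary 2.7.6]{NSW}. We record three consequences.
\begin{itemize}
\item The class $(g\omega)_N$ depends only on $gN$, and the stabilizer $G_\omega$ is closed.
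\item Finitely many linearly independent elements of $D$ have independent images in $H^2(U)$ for some open $U$, and then for all open subgroups of $U$.
\item Two distinct elements of the orbit of $\omega\ne0$ are linearly independent. Indeed, if $g\omega=c\omega$, then $c\in\Fp^\times$ has $p$-power order.
\end{itemize}

\begin{lem}\label{diagonal}
Let $\omega\in D$, let $U$ be an open subgroup of $G$, and put $L=U\cap G_\omega$.
\begin{enumerate}[(a)]
\item For $x\in H^1(U)$ and $q\in L$ there is $\theta\in H^1(U)$ with $x\cup\theta=x(q)\,\omega_U$.
\item For $x\in H^2(U)$ there is $\rho\in H^2(L)$ with $x\otimes\rho=\omega_U\otimes x|_L$ in $H^2(U)\otimes H^2(L)$. If $L\neq U$, one can take $\rho=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $N$ open and normal in $U$, let $U\times L$ act on $R_N=\Fp[U/N]$ by $(u,l)r=url^{-1}$. Let $\omega^N\in H^2(U,R_N)$ be the image of $\omega$ under restriction to $U$ and the map $\Lambda\to\Fp[[U]]\to R_N$, whose first arrow restricts measures to $U$. The classes $\omega^N$ are compatible and $L$-invariant.

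We claim that $\omega^N$ is the restriction of a class $\xi\in H^2(U\times L,R_N)$. For $j=0,1$ the finite groups $H^j(U,R_N)$ have inverse limit $0$, by \eqref{oneend}. So there are $N''\le N'\le N$ such that both maps
\[H^j(U,R_{N''})\longrightarrow H^j(U,R_{N'})\longrightarrow H^j(U,R_N)\]
vanish for $j=0,1$. Consider the spectral sequences $H^i(L,H^j(U,-))\Rightarrow H^{i+j}(U\times L,-)$. The second differential of $\omega^{N'}$ comes from $H^2(L,H^1(U,R_{N''}))$, so it is zero, as is that of $\omega^N$. The third differential of $\omega^N$ then comes from a quotient of $H^3(L,H^0(U,R_{N'}))$, so it is zero too. This proves the claim.

Let $x\in H^n(U)$ with $n\in\{1,2\}$. Choose $N$ so that $x$ is inflated from $U/N$, and so that $NL\ne U$ if $L\ne U$. Let $\eta\in H^2(U\times L)$ be the image of $\xi$ under the augmentation. By the K\"unneth formula,
\[\eta=\omega_U\otimes1+\sum_i a_i\otimes b_i+1\otimes\rho,\]
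with $a_i\in H^1(U)$, $b_i\in H^1(L)$ and $\rho\in H^2(L)$.

The group $U\times L$ acts transitively on $U/N$, with point stabilizer $\Delta=\{(u,l)\mid uN=lN\}$. By Shapiro's lemma, restriction to $\Delta$ is injective on $H^*(U\times L,R_N)$. The class $z=x\otimes1-1\otimes x|_L$ vanishes on $\Delta$, since $x$ is inflated from $U/N$. Hence $z\cup\xi=0$, and so $z\cup\eta=0$. The component of this equation in $H^2(U)\otimes H^n(L)$ reads
\[\sum_i(x\cup a_i)\otimes b_i=\omega_U\otimes x|_L\quad(n=1),\qquad x\otimes\rho=\omega_U\otimes x|_L\quad(n=2).\]
The first formula gives (a), with $\theta=\sum b_i(q)a_i$. The second is the formula in (b).

Finally, the image of $\xi$ in $H^2(1\times L,\Fp[U/NL])=H^2(L)\otimes\Fp[U/NL]$ is $U$-invariant. So it is $\rho'\otimes s$ for some $\rho'$, where $s$ is the sum of all cosets. Thus $\rho=[U:NL]\rho'$, which is zero if $L\ne U$.
\end{proof}

\begin{cor}\label{dichotomy}
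Let $0\ne\omega\in D$. If $G_\omega$ is open, then $G$ is virtually Demushkin. Otherwise $G_\omega$ has an open free pro-$p$ subgroup.
\end{cor}

\begin{proof}
Choose an open subgroup $U_0$ with $\omega_{U_0}\ne0$. If $G_\omega$ is open, put $U=U_0\cap G_\omega$. By Lemma \ref{diagonal}(b), $\omega_U\neq0$ spans $H^2(U)$, and by (a) the cup product is non-degenerate.

If $G_\omega$ is not open, put $L=U_0\cap G_\omega$. For every open $U$ with $L\le U\le U_0$, Lemma \ref{diagonal}(b) shows that the restriction $H^2(U)\to H^2(L)$ is zero. Since $H^2(L)$ is the direct limit of these $H^2(U)$, it is zero, and $L$ is free pro-$p$.
\end{proof}

\subsection{Derivations attached to procyclic subgroups}

Let $K=\gen k\cong\Z_p$ be a subgroup of $G$. Right multiplication by $k-1$ gives an exact sequence
\begin{equation}\label{cyclic}
0\longrightarrow\Lambda\longrightarrow\Lambda\longrightarrow\Fp[[G/K]]\longrightarrow0 .
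\end{equation}
Since $H^1(G,\Lambda)=0$, its connecting map is an isomorphism
\[\beta_k:H^1(G,\Fp[[G/K]])\longrightarrow D^K.\]
In this subsection we fix $0\ne\omega\in D^K$, put $Q=G_\omega$, and let $\delta$ be a derivation with $\beta_k[\delta]=\omega$. For a clopen set $C\subseteq G/K$, restriction of measures turns $\delta$ into a derivation $\delta_C$ from the setwise stabilizer of $C$ to $\Fp[[C]]$.

\begin{lem}\label{crossing}
Let $g\in G$ and let $C\subseteq G/K$ be a clopen set disjoint from $gQ/K$. There is an open normal subgroup $N$ of $G$ preserving $C$ such that $\delta_C$ is inner on $N\cap gQg^{-1}$.
\end{lem}

\begin{proof}
For $e=hK\in G/K$ put $\omega(e)=h\omega$. For $U$ open, define $\delta_{U,e}\in H^1(U)$ by $u\mapsto\delta(u)(Ue)$. We first show that
\begin{equation}\label{cup}
\delta_{U,e}\cup\theta\in\Fp\,\omega(e)_U\quad\text{for all }\theta\in H^1(U).
\end{equation}
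Let $0\to\Fp\to W\to\Fp\to0$ be the extension of $U$-modules with class $\theta$. Up to sign, its connecting map is the cup product with $\theta$. Over $U$, the sequence \eqref{cyclic} has the direct summand
\[0\longrightarrow\Fp[[UhK]]\longrightarrow\Fp[[UhK]]\longrightarrow\Fp[[Ue]]\longrightarrow0.\]
Its middle term is free, so the total mass $\Fp[[Ue]]\to\Fp$ extends to a morphism from this sequence to the extension $W$. The left component is a $U$-map $\Fp[[UhK]]\to\Fp$, that is, a linear combination of the finitely many maps $\mu\mapsto\mu(Uhk^j)$. Each of these sends the restriction of $\omega$ to $(hk^j\omega)_U=\omega(e)_U$. Now \eqref{cup} follows from the naturality of connecting maps.

Put $\omega'=g\omega$, so that $G_{\omega'}=gQg^{-1}$. For $e\in C$ the classes $\omega'$ and $\omega(e)$ are distinct, hence linearly independent. By compactness of $C$ there is an open normal subgroup $N$ preserving $C$ such that $\omega'_U$ and $\omega(e)_U$ are independent for all $e\in C$ and all open $U\le N$. Put $L=N\cap G_{\omega'}$. For such $e$ and $U$ and for $q\in L\cap U$, Lemma \ref{diagonal}(a) gives $\theta$ with $\delta_{U,e}\cup\theta=\delta_{U,e}(q)\,\omega'_U$. By \eqref{cup}, $\delta_{U,e}(q)=0$.

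Let $N'\le N$ be open and normal in $G$. The stabilizer in $N$ of a point $N'e$ of the finite set $N'\backslash C$ is $U=N'N_e$, and $Ue=N'e$. By Shapiro's lemma, the components of the class of $\delta_C$ in $H^1(L,\Fp[N'\backslash C])$ are restrictions of such $\delta_{U,e}$ to $L\cap U$, so they vanish. By (C), $\delta_C$ is inner on $L$.
\end{proof}

\begin{lem}\label{nosplit}
Suppose that $G$ does not split over a virtually procyclic subgroup. Then
\begin{enumerate}[(a)]
\item $\delta$ is not inner on any non-trivial subgroup of $K$;
\item $K$ acts freely on $(G/Q)\setminus\{Q\}$;
\item $\delta$ is cohomologous to a derivation that maps $Q$ into $\Fp[[Q/K]]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $K'=\gen{k^m}$, where $m$ is a power of $p$. The identity on the left term and right multiplication by $1+k+\dots+k^{m-1}$ on the middle term define a morphism from \eqref{cyclic} to the corresponding sequence for $k^m$. It takes $\delta$ to a derivation $\delta':G\to\Fp[[G/K']]$ with $\beta_{k^m}[\delta']=\omega\neq0$. If $\delta$ were inner on $K'$, so would be $\delta'$, and $G$ would split over a virtually procyclic subgroup by Corollary \ref{kropholler}.

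(b) Suppose $K'=K\cap gQg^{-1}\ne1$ for some $g\notin Q$. The closed sets $Q/K$ and $gQ/K$ are disjoint. So $G/K=C_1\sqcup C_2$ with $C_1,C_2$ clopen, $C_1$ disjoint from $Q/K$ and $C_2$ disjoint from $gQ/K$. By Lemma \ref{crossing}, both $\delta_{C_1}$ and $\delta_{C_2}$ are inner on some open subgroup of $K'$. Then so is their sum $\delta$, contrary to (a).

(c) Let $A$ be the affine space of $\delta$. For a $Q$-invariant clopen set $C$ disjoint from $Q/K$, let $A_C$ be the quotient affine $Q$-space over $\Fp[[C]]$. By Lemma \ref{crossing}, $N\cap Q$ fixes a point of $A_C$ for some open normal $N$. By (b), $\Fp[[C]]$ is a free module over $N\cap K\cong\Z_p$, so it has no non-zero $(N\cap Q)$-invariants. The fixed point is therefore unique, and so it is fixed by $Q$.

By (C), $Q$ fixes a point of $\li_C A_C=A/\Fp[[Q/K]]$. If $a\in A$ lies over this point, then $g\mapsto ga-a$ is the required derivation.
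\end{proof}

\subsection{The annulus theorem}

\begin{proof}[Proof of Theorem \ref{annulus}]
The implication (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). Let an open subgroup $H$ split over a virtually procyclic group $C$, with standard tree $T$. Choose $U$ open and normal in $H$ with $U\cap C$ trivial or isomorphic to $\Z_p$. By Proposition \ref{elliptic} and Lemma \ref{mass}, $U$ is not elliptic in $P(V(T))$, which is an affine space over $\Fp[[H/C]]$. So $H^1(U,\Fp[[H/C]])\ne0$. The $U$-module $\Fp[[H/C]]$ is a finite direct sum of modules $\Fp[[U/K]]$ with $K\cong U\cap C$. For one of these $K$, Shapiro's lemma gives $H^1(G,\Fp[[G/K]])\cong H^1(U,\Fp[[U/K]])\ne0$.

(iii)$\Rightarrow$(i). Suppose that $G$ does not split over a virtually procyclic subgroup. Then $H^1(G,\Lambda)=0$ by Corollary \ref{kropholler}. So the group $K$ in (iii) is infinite, and Subsections 5.1 and 5.2 apply. Choose $0\ne\omega\in D^K$ and put $Q=G_\omega$. By Corollary \ref{dichotomy}, $Q$ has an open free pro-$p$ subgroup $L$. It is non-trivial, since $Q\ge K$.

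\smallskip
{\it Step 1: an affine space on which $L$ acts freely.}
For each $q\in L\setminus\{1\}$ use Lemma \ref{nosplit}(c) to choose a derivation $\delta_q:G\to\Fp[[G/\gen q]]$ with $\beta_q[\delta_q]=\omega$ and $\delta_q(Q)\subseteq\Fp[[Q/\gen q]]$. Let $E$ be the one-point compactification of the disjoint union of the spaces $G/\gen q$, pointed at infinity. Let $E'\subseteq E$ consist of $*$ and the subspaces $Q/\gen q$. Then $E^\#$ is the disjoint union of the sets $gE'^\#$, $gH$ ranging over the left cosets of $H=Q$, and
\[\Fp[[E,*]]=\prod_q\Fp[[G/\gen q]].\]
Let $A$ be the affine space of the derivation $(\delta_q)_q$. The subset $A'=\Fp[[E',*]]$ of $A$ is $Q$-invariant. By Lemma \ref{nosplit}(a), $\delta_q$ is not inner on $\gen q$, so $q$ fixes no point of $A$. Thus $L$ acts freely on $A$.

In particular $G$ fixes no point of $A$, and so $H^1(G,J(A))\ne0$ by Lemma \ref{mass}. We shall contradict this.

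\smallskip
{\it Step 2: a class of modules.}
Let $\mathcal C$ be the class of $G$-modules $W$ with $H^1(G,W)=0$. It is closed under extensions and, by (C), under inverse limits. It contains every $W$ that is projective over some open normal subgroup $N$. Indeed, $H^0(N,W)=H^1(N,W)=0$ by \eqref{oneend}. So $N$ has a unique fixed point in any affine $G$-space over $W$, and $G$ fixes that point.

Put $B^k=\Ind_Q^GJ^k(A')$ and $B=B^1$, where $\Ind_Q^G=\Lambda\widehat\otimes_{\Fp[[Q]]}-$. This functor is exact and commutes with inverse limits. Since $L$ is free pro-$p$ and $\Fp[[A']]$ is a free $L$-module, $J(A')$ is projective over $L$. Take $N$ open and normal in $G$ with $N\cap Q\le L$. Over $N$, the module $B$ is a finite direct sum of conjugates of $\Ind_{N\cap Q}^NJ(A')$, and so it is projective. Hence $B\in\mathcal C$.

\smallskip
{\it Step 3: comparison of $B$ with $J(A)$.}
By Lemma \ref{filtration}, the natural map $B\to J(A)$ sends $B^k$ into $J^k(A)$. On the $k$-th quotients it induces the map
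\[\Ind_Q^G\Fp[[E'^{(k)},*]]\longrightarrow\Fp[[E^{(k)},*]].\]
This map is injective, because the sets $gE'^\#$, $gQ\in G/Q$, are pairwise disjoint. Its cokernel is $\Fp[[Y_k,*]]$, where $Y_k$ is obtained from $E^{(k)}$ by collapsing the closed set $G\cdot E'^{(k)}$. The support of each point of $Y_k^\#$ meets at least two of the sets $gE'^\#$.

We claim that $\Fp[[Y_k,*]]\in\mathcal C$. By \eqref{pointed} and Step 2, it is enough to show that on each compact $G$-invariant set $Z\subseteq Y_k^\#$ some open normal subgroup acts freely. By compactness there is a finite pointed quotient $E_\alpha$ of $E$ such that $Z$ maps into $(E_\alpha^{(k)})^\#$. Let $N$ be the kernel of the action of $G$ on $E_\alpha$, and let $n\in N$ fix $z\in Z$. Each fibre of $E\to E_\alpha$ contains fewer than $p$ points of the support of $z$. The pro-$p$ group $\gen n$ permutes these points, so it fixes them. Hence $n$ fixes two points of $E^\#$ with distinct images in $G/Q$. After conjugation, $n$ lies in some $\gen q$ and fixes a point of $(G/Q)\setminus\{Q\}$. By Lemma \ref{nosplit}(b), $n=1$. This proves the claim.

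By induction on $k$ and the snake lemma, the map $B/B^{k+1}\to J(A)/J^{k+1}(A)$ is injective, and its cokernel $W_k$ is an iterated extension of the modules $\Fp[[Y_j,*]]$, $j\le k$. Passing to the limit, we get an exact sequence
\[0\longrightarrow B\longrightarrow J(A)\longrightarrow\li W_k\longrightarrow0\]
whose outer terms lie in $\mathcal C$. Therefore $H^1(G,J(A))=0$, contradicting Step 1.
\end{proof}

\section{Triangle groups}

The following example is given in \cite{AZ} for $p=5$. It shows, for every $p$, that the exception in Theorem \ref{annulus} is necessary and that the ellipticity hypothesis cannot be omitted from Theorem \ref{virtual} or Corollary \ref{amalgam}.

\begin{exa}
Let $m\ge4$ be a power of $p$ and let $G$ be the pro-$p$ group $\gen{x,y\mid x^m,y^m,(xy)^m}$. The kernel of the natural map $G\to(\Z/m\Z)^2$ is the pro-$p$ completion of the fundamental group of a closed orientable surface of genus $(m-1)(m-2)/2$. It is a Demushkin group and splits over $\Z_p$.

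The group $G$ itself does not split over any subgroup. It is not an HNN-extension, as its abelianization is finite. If $G=G_1\amalg_CG_2$, then by Proposition \ref{elliptic} two of the elements $x,y,xy$ are conjugate into the same factor. Any two of them generate $G$ modulo the Frattini subgroup, so that factor is all of $G$.
\end{exa}

\begin{obs}
We leave two questions open. The first is whether Theorem \ref{annulus} extends to edge groups that are virtually $\Z_p^n$ with $n\ge2$, with a suitably larger class of exceptions, as in \cite{DS}. The second is whether Theorem \ref{stability} holds for infinitely generated $G$. Propositions \ref{free} and \ref{quotient} do not use finite generation, but Proposition \ref{lift} and the compactness of the sets $\Omega_\alpha$ do.
\end{obs}

\end{document}
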